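\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{Bifurcation type and nonlinear stability of traveling waves\\ in a free boundary model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the onset of motion in the two-dimensional free boundary model of contraction-driven cell motility due to Rybalko and Berlyand. For all values of adhesion and surface tension we determine the sign of the eigenvalue that governs the stability of slow traveling waves. The bifurcation is supercritical when the stiffness of the cell exceeds an explicit positive threshold. Below the threshold it is subcritical, contrary to earlier numerical findings. We then describe the nonlinear dynamics, with no symmetry assumptions. In the supercritical case every solution starting in a fixed neighborhood of the critical disk is global and converges. Above the critical myosin mass its limit is a traveling wave, unless the initial datum lies on a Lipschitz graph of codimension two. In the subcritical case the waves are nonlinearly unstable.
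\end{abstract}

\section{Introduction}

A keratocyte on a flat substrate typically either rests or moves steadily. Recho, Putelat and Truskinovsky \cite{RPT} showed in one dimension that myosin contraction alone can cause the transition between these states. Rybalko and Berlyand \cite{RB} introduced a two-dimensional version of this model, a Keller--Segel system with Hele-Shaw boundary conditions. They proved that traveling waves bifurcate from resting disks at a critical myosin mass $M_0$. Their main result is that the linear stability of a wave with small speed $V$ is governed by a single eigenvalue,
\begin{equation}\label{RBformula}
\lambda(V)=-E'(M_0)\,VM'(V)\,(1+O(V)).
\end{equation}
Here $M(V)$ is the mass of the wave, and $E(M)$ is the eigenvalue of the resting disk that changes sign at $M_0$. It is assumed in \cite{RB} that $M'(V)\ne0$, that a transversality condition holds, and that the critical density lies below both the adhesion coefficient and the fourth Neumann eigenvalue of the disk.

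Formula \eqref{RBformula} leaves open the sign of $\lambda(V)$ and the behavior of the nonlinear problem. The sign was computed numerically in \cite{RB,SRB}. The conclusion there is that the bifurcation is supercritical whenever the resting disks are radially stable. Berlyand, Krupchytskyi and Laux \cite{BKL} derived a formula for the curvature of the bifurcating branch that allows nonlinear myosin diffusion. Evaluating it numerically, they found that nonlinear diffusion can make the bifurcation subcritical, and they contrast this with the linear case. Nonlinear stability of waves was proved by Berlyand, Safsten and Truskinovsky \cite{BST} for the one-dimensional model in the limit of fixed cell length. In two dimensions it is announced in the journal version of \cite{SRB}. The preprint version, which is the one we have consulted, infers it from the computed sign of $\lambda(V)$ without nonlinear estimates. Traveling waves in a related incompressible model are constructed in \cite{AMM}.

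In this work we settle both questions near the bifurcation point. Let $\zeta$ be the adhesion, $\gamma$ the surface tension, and $K$ the stiffness defined in \eqref{standing}. Our only restriction on these parameters is $K>0$, which is the radial stability condition of \cite{RB}. We prove that
\begin{equation}\label{ourformula}
\lambda(V)=-c(\zeta)\Bigl(\Gamma_0(\zeta)+\frac{\Gamma_1(\zeta)}{\gamma}-\frac{\Gamma_2(\zeta)}{K}\Bigr)V^2+O(V^4),
\end{equation}
where $c,\Gamma_0,\Gamma_1,\Gamma_2$ are explicit and \emph{positive for every} $\zeta>0$. Thus the type of the bifurcation changes at $K_c=\Gamma_2/(\Gamma_0+\Gamma_1/\gamma)>0$. The numerical conclusion of \cite{RB,SRB} is correct for $K>K_c$ and fails for $0<K<K_c$. Along the way we obtain \eqref{RBformula} with error $O(V^2)$ and without the assumptions listed after it.

The main result, Theorem \ref{main}, concerns the nonlinear problem. For $K>K_c$ the waves are orbitally asymptotically stable, and their basin of attraction does not shrink as $V\to0$. They attract all data of the same mass in a fixed neighborhood of the critical disk, apart from a subset of a Lipschitz graph of codimension two. For $K<K_c$ the waves are nonlinearly unstable.

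The proof has three parts. First we pass to conformal coordinates, as is customary for Hele-Shaw flows \cite{GV}, and remove the translations and the mass. This eliminates the Jordan chains of \cite{RB}, and \eqref{RBformula} becomes a case of the exchange of stability principle \cite{CR}. Next we compute $M''(0)$ with the same test function as in \cite{BKL}. The main difficulty is the inequality $\Gamma_0>0$, since $\Gamma_0$ is a small difference of integrals of Bessel functions. We prove it by a phase plane comparison and a Chebyshev type inequality for resolvents. Finally, we construct a strict Lyapunov function near the bifurcation point and apply the \L ojasiewicz--Simon argument \cite{Simon}.

\section{The model}

The cell occupies a domain $\Omega(t)\subset\mathbb R^2=\mathbb C$. The myosin density $m$ and the velocity potential $\phi$ satisfy
\begin{gather}
\Delta\phi+m=\zeta\phi,\qquad \partial_tm=\Delta m-{\rm div}(m\nabla\phi)\qquad\text{in }\Omega(t),\label{model1}\\
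\zeta\phi=p_*(|\Omega(t)|)-\gamma\kappa,\qquad V_\nu=\partial_\nu\phi,\qquad\partial_\nu m=0\qquad\text{on }\partial\Omega(t).\label{model2}
\end{gather}
Here $\zeta,\gamma>0$, $\kappa$ is the curvature, and $V_\nu$ is the normal velocity. The function $p_*$ is real analytic; in \cite{RB} it is affine. The mass $M=\int_\Omega m$ is conserved. A disk of radius $R$ with $m=\zeta\phi=p_*(\pi R^2)-\gamma/R$ is a stationary solution, with mass $M_{\rm ss}(R)=\pi R^2p_*(\pi R^2)-\pi\gamma R$. We scale the critical radius $R_0$ to one. This replaces $\zeta$, $m$, $\gamma$, $p_*(\cdot)$ by $R_0^2\zeta$, $R_0^2m$, $R_0\gamma$, $R_0^2p_*(R_0^2\,\cdot)$.

Let $\D$ be the unit disk, $\T=\partial\D$, and let $\av{\cdot}$ denote the mean over $\D$. For functions of $r$ we put $(u,v)=\int_0^1uv\,r\,dr$ and $\Delta_j=\partial_r^2+r^{-1}\partial_r-j^2r^{-2}$. Let $\mu_j$ be the least positive Neumann eigenvalue of $-\Delta_j$. Then $\mu_0$ is also the least Dirichlet eigenvalue of $-\Delta_1$. The only tabulated values we need are
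\begin{equation}\label{tables}
3.38<\mu_1<3.39,\qquad\mu_2>9.32,\qquad\mu_0>14.68 .
\end{equation}

For $j\ge1$ and $b\ge-\mu_1$, let $\Psi_{j,b}(r)=I_j(\sqrt b\,r)/I_j(\sqrt b)$ be the regular solution of $\Delta_j\Psi=b\Psi$, $\Psi(1)=1$. By the maximum principle it is positive and strictly decreasing in $j$ and $b$ for $0<r<1$. Green's formula gives $b(\Psi_{1,b},r)=\Psi_{1,b}'(1)-1$, and in particular $(\Psi_{1,-\mu_1},r)=1/\mu_1$. Hence the increasing function $m\mapsto m(\Psi_{1,\zeta-m},r)$ takes the value $1$ at exactly one point $m_0\in(0,\zeta+\mu_1)$. From now on $b=\zeta-m_0$ and $\Psi=\Psi_{1,b}$, so that
\begin{equation}\label{critical}
m_0(\Psi,r)=1,\qquad\Psi'(1)=\zeta/m_0,\qquad m_0>\mu_1,\qquad b>-\mu_1 .
\end{equation}
The second equality is the bifurcation condition of \cite{RB}. Since $\Psi_{1,0}=r$, the numbers $b$ and $m_0-4$ have the same sign. We assume throughout that
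\begin{equation}\label{standing}
p_*(\pi)-\gamma=m_0,\qquad K:=-M_{\rm ss}'(1)/\pi=-2\pi p_*'(\pi)-\gamma-2m_0>0,
\end{equation}
and we put $M_0=\pi m_0$. Every positive triple $(\zeta,\gamma,K)$ is realized by an affine $p_*$.

We now rewrite the problem in a fixed domain. For a real function $\rho$ on $\T$, let $\mathcal C\rho$ be the holomorphic function in $\D$ that is real at $0$ and has real part $\rho$ on $\T$. We write
\[
\Omega=Z+f(\D),\qquad f(z)=z(1+\mathcal C\rho(z)),\qquad\rho\perp\cos\varphi,\ \sin\varphi,
\]
so that $f(0)=f''(0)=0$ and $f'(0)>0$. Every smooth domain close to a unit disk has exactly one such representation with small $\rho$. Indeed, let $f_0$ be a Riemann map with $f_0'$ close to $1$. Its composition with $(z+a)/(1+\bar az)$ has zero second derivative at $0$ if and only if $2\bar a=(1-|a|^2)f_0''(a)/f_0'(a)$, and this equation has a unique small solution.

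We keep the names $m,\phi$ for the functions pulled back to $\D$. Then
\begin{equation}\label{ell}
\Delta\phi=|f'|^2(\zeta\phi-m)\ \text{ in }\D,\qquad
\zeta\phi=p_*\Bigl(\int_\D|f'|^2\Bigr)-\frac{\gamma}{|f'|}\re\Bigl(1+\frac{zf''}{f'}\Bigr)\ \text{ on }\T.
\end{equation}
The kinematic condition says that the holomorphic function $\chi=(\dot Z+\partial_tf)/f'$ satisfies $\re(\chi/z)=\mathsf v:=|f'|^{-2}\partial_r\phi$ on $\T$. Together with the normalization of $f$ this gives
\[
\chi=z\,\mathcal C\mathsf v+\mathsf c-\bar{\mathsf c}z^2,\qquad 2f'(0)\bigl(\bar{\mathsf c}-(\mathcal C\mathsf v)'(0)\bigr)=f'''(0)\,\mathsf c .
\]
The last equation determines $\mathsf c\in\mathbb C$ when $\rho$ is small. The evolution equations are $\dot Z=f'(0)\mathsf c$ and
\begin{equation}\label{evol}
\partial_t\rho=\re\frac{f'\chi-f'(0)\mathsf c}{z},\qquad
\partial_tm=\frac{\Delta m-\nabla m\cdot\nabla\phi}{|f'|^2}+\chi\cdot\nabla m+m(m-\zeta\phi),
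\end{equation}
with $\partial_rm=0$ on $\T$.

Put $n=m-\av m$. We recover $\av m$ from $\int_\D m|f'|^2=M$ and keep only the mean zero part of the equation for $m$. Nothing is lost, because a spatially constant source term would violate conservation of mass. Thus $U=(n,\rho)$ solves
\begin{equation}\label{abstract}
\dot U=F(U,M),
\end{equation}
and $Z$ is found by integration.

For $\theta=0,\frac12,1,\frac32$ let $X_\theta$ be the space of pairs $(n,\rho)\in H^{2\theta}(\D)\times H^{3/2+3\theta}(\T)$ with $\av n=0$ and $\rho\perp\cos\varphi,\sin\varphi$. For $\theta\ge1$ we also require $\partial_rn=0$ on $\T$. The norm is denoted by $\|\cdot\|_\theta$. If $U\in X_1$ is small, then
\[
f'\in H^4(\D),\quad\kappa\in H^{5/2}(\T),\quad\phi\in H^3(\D),\quad\mathsf v\in H^{3/2}(\T),\quad\chi\in H^2(\D).
\]
All these spaces are Banach algebras. Hence $F$ is real analytic from a neighborhood of $(0,M_0)$ in $X_1\times\mathbb R$ to $X_0$, and $\dot Z$ is an analytic function of $(U,M)$. In the same way $F$ is analytic from a neighborhood of $(0,M_0)$ in $X_{3/2}\times\mathbb R$ to $X_{1/2}$. The map $F$ commutes with rotations and reflections. Its zeros are the stationary solutions and the traveling waves.

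\section{Linear stability analysis of the critical stationary solution}

Define $P$ by $-\Delta_1P=m_0\Psi$, $P(0)=P'(1)=0$. Green's formula and \eqref{critical} give $P(1)=1$. Since $\Delta_1(m_0\Psi+bP)=0$, we have
\begin{equation}\label{Pid}
m_0\Psi+bP=\zeta r,\qquad\text{that is,}\qquad m_0(P-\Psi)=\zeta(P-r).
\end{equation}
The function $\Theta=P/r-P'$ satisfies $(r^2\Theta)'=m_0r^2\Psi$ and $\Theta(1)=1$. Hence $\Theta=\Psi_{2,b}$, and $a=r\Theta'/\Theta$ satisfies $a(1)=m_0-2$. The product formula for Bessel functions \cite[Ch.~XV]{Watson} gives
\begin{equation}\label{a}
a(r)=2+2\sum_{l\ge1}\frac{br^2}{j_{2,l}^2+br^2},\qquad\sum_{l\ge1}j_{2,l}^{-2}=\frac1{12},
\end{equation}
where $j_{2,l}$ are the positive zeros of $J_2$. Thus $a$ is monotone and lies between $2$ and $m_0-2>1$. Moreover,
\begin{equation}\label{Prep}
\frac Pr=1+\int_r^1\Theta\,\frac{ds}s,\qquad P'=\int_r^1(1+a)\Theta\,\frac{ds}s,\qquad d:=m_0(\Psi,P)=1+(\Theta,\Theta).
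\end{equation}
The last identity follows from $d=\int_0^1(P'^2+P^2/r^2)\,r\,dr$. In particular $P$ is increasing and concave, $P\ge r$, and $d>1$.

Let $\A=\partial_UF(0,M_0)$. The variation of the density is $n-\frac{m_0}{\pi}\int_\T\rho$. After shifting $\phi$ by a constant we obtain
\[
\A(n,\rho)=\bigl(\Delta n-m_0(\Delta\phi-\av{\Delta\phi}),\ (\partial_r\phi)_*\bigr),\qquad
\Delta\phi+n=\zeta\phi,\quad\zeta\phi|_\T=-\mathcal B\rho .
\]
The star means that the first harmonics are removed, and $\mathcal B1=K$, $\mathcal Be^{ij\varphi}=\gamma(j^2-1)e^{ij\varphi}$ for $|j|\ge2$. By \eqref{Pid}, the vectors
\[
\e_1=(-m_0P\cos\varphi,0),\qquad\e_2=(-m_0P\sin\varphi,0)
\]
lie in the kernel of $\A$. The vector $\e_1$ corresponds to $\phi=(r-P)\cos\varphi$ and $\dot Z=1$.

Let $\phi_D$ solve $\Delta\phi_D+n=\zeta\phi_D$ with $\phi_D|_\T=0$. Following \cite{RB}, consider the form
\[
Q(n)=\int_\D|\nabla n|^2-m_0G(n),\qquad G(n)=\int_\D n(n-\zeta\phi_D).
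\]

\begin{lem}\label{form}
If $n\in H^1(\D)$ and $\av n=0$, then $Q(n)\ge0$. Equality holds only on the span of $P\cos\varphi$ and $P\sin\varphi$.
\end{lem}

\begin{proof}
The form $G$ is positive, and it is compact on $H^1$. Let $m$ be the minimum of $\int|\nabla n|^2/G(n)$ in the $j$th Fourier mode, and suppose that $m\le m_0$. A minimizer satisfies $\Delta n=m\Delta\phi_D+c$ and $\partial_rn|_\T=0$, where the constant $c$ vanishes if $j\ge1$. Thus $\psi=\Delta n\not\equiv0$ solves
\[
\Delta\psi=(\zeta-m)\psi-\zeta c\ \text{ in }\D,\qquad\psi=c-mn\ \text{ on }\T.
\]
We identify $n$ and $\psi$ with their radial profiles.

If $j\ge1$, normalize so that $\psi=\Psi_{j,\zeta-m}$. Green's formula gives $(\psi,r^j)=-jn(1)=j/m$. Hence $j=m(\psi,r^j)\le m_0(\Psi,r)=1$. This forces $j=1$ and $m=m_0$, and $n$ is then a multiple of $P$.

If $j=0$, then $\av\psi=0$, and we can normalize so that $\psi'=\Psi_{1,\zeta-m}$. Put $N(r)=\int_0^r\psi's^2ds$, so that $N(1)\le1/m$. Averaging the equation for $\psi$ gives $c=-2/\zeta$. Integrating by parts in $\av\psi=\av n=0$ gives $\psi(1)=N(1)$ and $n(1)=-\frac14\int_0^1rN\,dr$. The boundary condition therefore implies
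\begin{equation}\label{radial}
N(1)<\frac m4\int_0^1rN\,dr .
\end{equation}
Since $N$ increases, it follows that $m>8$. Then $m_0>4$ and $k^2:=\zeta-m\ge b>0$. The ratio $N/(r^2\psi')=I_2(kr)/(kI_1(kr))$ is increasing, so $N\le N(1)r^2\psi'$. Hence $\int_0^1rN\,dr\le N(1)^2\le N(1)/m$, which contradicts \eqref{radial}.
\end{proof}

\begin{thm}\label{spectrum}
The operator $\A$ with domain $X_1$ has compact resolvent and generates an analytic semigroup in $X_0$. Zero is a semisimple eigenvalue with eigenspace ${\rm span}\{\e_1,\e_2\}$. The rest of the spectrum lies in a half-plane $\re\lambda\le-c<0$.
\end{thm}

\begin{proof}
The operator $\A_0={\rm diag}\bigl(\Delta,-\frac\gamma\zeta(1+|\partial_\varphi|^3)\bigr)$ with domain $X_1$ is self-adjoint and negative in $X_0$, and has compact resolvent. The Dirichlet-to-Neumann map of $\zeta-\Delta$ has eigenvalues $|j|+O(1)$. Hence $\A-\A_0$ is bounded from $H^1(\D)\times H^{7/2}(\T)$ to $X_0$, and so it has relative bound zero. This proves the first assertion.

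Let $\A(n,\rho)=\lambda(n,\rho)$, and put $h=\phi-\phi_D$. Multiply the two equations by $\bar n$ and $m_0\mathcal B\bar\rho$, integrate, and add. The boundary terms combine to $m_0\zeta\int_\T(\phi\,\partial_r\bar\phi-\bar\phi\,\partial_r\phi)$, which is imaginary. Therefore
\[
\re\lambda\Bigl(\int_\D|n|^2+m_0\int_\T\bar\rho\,\mathcal B\rho\Bigr)=-Q(n)-m_0\zeta\int_\D(|\nabla h|^2+\zeta|h|^2).
\]
The operator $\mathcal B$ is positive. If $\re\lambda\ge0$, Lemma \ref{form} gives $h=0$, hence $\rho=0$, and $(n,0)\in{\rm span}\{\e_1,\e_2\}$. On first harmonics $\A$ is the self-adjoint operator of the form $-Q$. Thus zero is semisimple.
\end{proof}

Let $E(M)$ be the small eigenvalue of $\partial_UF$ at the stationary disk of mass $M$, whose radius we denote by $R$. By scaling, $R^2E(M)$ is the top eigenvalue of $-Q$ on first harmonics with $(m_0,\zeta)$ replaced by $(M/\pi,\zeta R^2)$. At $n=-m_0P\cos\varphi$ we have
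\[
-\partial_{m_0}Q=G(n)=\pi m_0d,\qquad\partial_\zeta Q=m_0\int_\D|\nabla\phi_D|^2=\pi m_0(d-1).
\]
Since $dR/dM=-1/(\pi K)$, first order perturbation theory gives
\begin{equation}\label{Eprime}
E'(M_0)=\frac{d+2\zeta(d-1)/K}{\pi m_0(P,P)}>0 .
\end{equation}

\section{Bifurcation of traveling waves and their spectrum}

Let $\Pi$ be the spectral projector of $\A$ for the nonzero spectrum. Write $U=\xi\cdot\e+\Pi U$ with $\xi\in\mathbb R^2$. By the implicit function theorem, the small solutions of $\Pi F(U,M)=0$ form an analytic family $U=\mathcal U(\xi,M)$. Here $\mathcal U(0,M)$ is the stationary disk, and $\partial_{\xi_i}\mathcal U(0,M_0)=\e_i$. By $O(2)$ symmetry,
\begin{equation}\label{LS}
F(\mathcal U(\xi,M),M)=g(|\xi|^2,M)\,\xi\cdot\e
\end{equation}
with an analytic scalar function $g$ such that $g(0,M_0)=0$.

\begin{thm}\label{waves}
Near $(0,M_0)$ the zeros of $F$ are the stationary disks and the rotations of one analytic family of traveling waves with velocity $(V,0)$. The mass $M(V)$ of these waves is even in $V$. At a wave with small $V\ne0$, the operator $\partial_UF$ has two eigenvalues near zero, counted with multiplicity. One is $0$ and is due to rotations. The other is
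\begin{equation}\label{lambda}
\lambda(V)=-E'(M_0)\,VM'(V)\,(1+O(V^2)).
\end{equation}
The rest of the spectrum lies in $\re\lambda\le-c<0$.
\end{thm}

\begin{proof}
Take $\xi=(s,0)$. The operator $\partial_UF(\mathcal U,M)$ is close to $\A$ in $\mathcal L(X_1,X_0)$, and it preserves parity in $y$. By Theorem \ref{spectrum} it has one simple small eigenvalue on even vectors and one on odd vectors. The rest of its spectrum lies in $\re\lambda\le-c$.

Let $\lambda$ be the small eigenvalue on even vectors, and let $\ell$ be its left eigenvector normalized by $\ell(\e_1)=1$. Both are analytic in $(s,M)$. Differentiating \eqref{LS} in $s$ and applying $\ell$, we get
\begin{equation}\label{exchange}
\lambda\,\ell(\partial_s\mathcal U)=\partial_s\bigl(sg(s^2,M)\bigr).
\end{equation}
The factor $\ell(\partial_s\mathcal U)$ equals $1$ at $(0,M_0)$. It is even in $s$, as one sees by rotating through $\pi$.

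At $s=0$, \eqref{exchange} and \eqref{Eprime} give $\partial_Mg(0,M_0)=E'(M_0)>0$. Consequently
\begin{equation}\label{factor}
g(s^2,M)=\omega(s^2,M)\bigl(M-\mathcal M(s^2)\bigr)
\end{equation}
with analytic $\mathcal M$ and $\omega$, where $\omega(0,M_0)=E'(M_0)$. On the branch $M=\mathcal M(s^2)$ the velocity $\dot Z=V=s+O(s^3)$ is odd in $s$, so $V$ can serve as the parameter. On this branch the right-hand side of \eqref{exchange} equals $-\omega s\frac{d}{ds}\mathcal M(s^2)$, which gives \eqref{lambda}. Finally, the infinitesimal rotation of the wave is an odd null vector.
\end{proof}

The operator in \cite{RB} has three further zero eigenvalues. They come from the translations and the mass, which we have removed.

\section{Asymptotic expansions of traveling waves}

Let $q_0,q_2$ be the regular solutions of
\[
(b-\Delta_0)q_0=P^2-\av{P^2},\quad\av{q_0}=0,\qquad(b-\Delta_2)q_2=P^2,\qquad q_0'(1)=q_2'(1)=0.
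\]
Define
\begin{equation}\label{Gammas}
\begin{gathered}
\Gamma_0=\frac{m_0}8\bigl(\Psi P,\ 2\av{P^2}-P^2-2m_0q_0-m_0q_2\bigr),\\
\Gamma_1=\frac14\zeta m_0^2\,q_2(1)\,(\Psi^2,r^2),\qquad\Gamma_2=\frac12\zeta^2(d-1)\,q_0(1).
\end{gathered}
\end{equation}
These numbers depend only on $\zeta$.

\begin{lem}\label{cubic}
We have $\Gamma_1>0$, $\Gamma_2>0$, and
\begin{equation}\label{Mpp}
E'(M_0)M''(0)=\frac2{(P,P)}\Bigl(\Gamma_0+\frac{\Gamma_1}\gamma-\frac{\Gamma_2}K\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Since $b>-\mu_2$, the maximum principle gives $q_2(1)>0$. The derivative $q_0'$ vanishes at $0$ and $1$ and solves $(b-\Delta_1)q_0'=2PP'>0$. Since $b>-\mu_0$, the function $q_0$ is increasing, so $q_0(1)>0$. This proves the first assertion.

For a traveling wave put $w=\phi-V\re f$. The myosin equation becomes ${\rm div}(e^w\nabla(me^{-w}))=0$ with zero flux, so $m=\Lambda e^w$ with a constant $\Lambda$. Thus
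\[
\Delta w=|f'|^2\bigl(\zeta w+\zeta V\re f-\Lambda e^w\bigr)\ \text{ in }\D,\qquad\partial_rw=0\ \text{ on }\T.
\]
The pair $(w,\rho)$ is analytic in $V$ with values in $H^3(\D)\times H^{9/2}(\T)$, and $\Lambda$ is even in $V$. Since $\partial_VU=\e_1$ at $V=0$, we can write
\begin{gather*}
w=m_0/\zeta+Vw_1+V^2w_2+V^3w_3+\dots,\qquad w_1=-P\cos\varphi,\\
\Lambda e^{m_0/\zeta}=m_0(1+cV^2+\dots),\qquad\rho=O(V^2),\qquad M=M_0+M_2V^2+\dots
\end{gather*}

At order $V^2$ we have $(b-\Delta)w_2=m_0(c+w_1^2/2)$. Hence $w_2=w_*+\frac{m_0}4(q_0+q_2\cos2\varphi)$ with a constant $w_*$. Averaging the equation shows that $\vartheta:=w_*+c+\av{P^2}/4$ satisfies $\zeta w_*=m_0\vartheta$. The boundary condition in \eqref{ell} gives $\rho=V^2(\rho_0+\rho_2\cos2\varphi)+O(V^3)$, where
\[
m_0\vartheta+\tfrac14\zeta m_0q_0(1)=-(K+2m_0)\rho_0,\qquad\rho_2=-\frac{\zeta m_0q_2(1)}{12\gamma}.
\]
Also $M_2=\pi m_0(\vartheta+2\rho_0)$. Therefore
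\begin{equation}\label{M2}
M_2/\pi=-K\rho_0-\tfrac14\zeta m_0q_0(1).
\end{equation}

At order $V^3$ we use $f=z+V^2(\rho_0z+\rho_2z^3)+O(V^3)$ and $\Delta w_1=m_0\Psi\cos\varphi$ to find
\begin{multline*}
(\Delta-b)w_3=\zeta(\rho_0r\cos\varphi+\rho_2r^3\cos3\varphi)\\
+2m_0\Psi\cos\varphi\,(\rho_0+3\rho_2r^2\cos2\varphi)-m_0w_1(w_2+c+w_1^2/6).
\end{multline*}
The curvature has no first harmonic at this order, and so neither does $\phi|_\T$. Hence the first harmonic of $w_3|_\T$ is $-\rho_0\cos\varphi$. Multiply the equation by $\pi^{-1}\Psi\cos\varphi$ and integrate over $\D$. The left-hand side gives $\Psi'(1)\rho_0$, which cancels $\zeta\rho_0(\Psi,r)$ by \eqref{critical}. What remains is
\[
0=2m_0\rho_0(\Psi,\Psi)+3m_0\rho_2(\Psi^2,r^2)+m_0\Bigl(\Psi P,\ \vartheta-\frac{\av{P^2}}4+\frac{m_0q_0}4+\frac{m_0q_2}8+\frac{P^2}8\Bigr).
\]
Equivalently, $d\vartheta+2m_0(\Psi,\Psi)\rho_0=\Gamma_0+\Gamma_1/\gamma$. By \eqref{Pid} we have $d-m_0(\Psi,\Psi)=\zeta(d-1)/m_0$. We substitute $\vartheta=M_2/(\pi m_0)-2\rho_0$ and eliminate $\rho_0$ by \eqref{M2}. The result is
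\[
\frac{M_2}{\pi m_0}\Bigl(d+\frac{2\zeta(d-1)}K\Bigr)=\Gamma_0+\frac{\Gamma_1}\gamma-\frac{\Gamma_2}K .
\]
Together with \eqref{Eprime} this proves \eqref{Mpp}.
\end{proof}

\section{The type of the bifurcation}

In this section we prove that $\Gamma_0>0$ for all $\zeta>0$. Put
\[
T=2\av{P^2},\qquad L=\frac{(\Psi P,P^2)}{(\Psi,P)},\qquad
S=\frac{8\Gamma_0}d=T-L-m_0\frac{(\Psi P,2q_0+q_2)}{(\Psi,P)}.
\]
We compare $P$ with the profiles $P_\alpha=r\bigl(1+(1-r^\alpha)/\alpha\bigr)$, for which $\Theta=r^\alpha$ and $a\equiv\alpha$. Note that $P=P_2$ when $b=0$. The function $\sigma=rP'/P=1-r\Theta/P$ decreases from $1$ to $0$ and satisfies
\begin{equation}\label{sigma}
r\sigma'=-(1-\sigma)(1+a-\sigma),\qquad\sigma(1)=0.
\end{equation}

\begin{lem}\label{bounds}
If $b\ge0$, then
\[
T\ge1+\frac{2m_0+1}{m_0(m_0+2)},\qquad L\le1-\frac6{7(m_0+2)},\qquad b\ge(m_0-4)(m_0+1).
\]
If $b=-\beta<0$, then $T\ge1.375+0.009\beta$, $L\le0.837$ and $m_0\le4-\beta/6$.
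\end{lem}

\begin{proof}
Integrating by parts and taking $P$ as the variable of integration, we get
\[
d(1-L)=D(P):=(-\Delta_1P,P-P^3)=\int_0^1\Bigl(\sigma(1-3P^2)+\frac{1-P^2}\sigma\Bigr)P\,dP.
\]
The integrand is decreasing in $\sigma\in(0,1]$. By \eqref{sigma},
\[
\log P=-\int_0^\sigma\frac{s\,ds}{(1-s)(1+a-s)},
\]
where $a$ is regarded as a function of $s=\sigma$. Let $\alpha=\max(2,m_0-2)$, so that $a\le\alpha$. Then, at each value of the profile, $\sigma$ is no larger for $P$ than for $P_\alpha$. Hence $D(P)\ge D(P_\alpha)$. Now $-\Delta_1P_\alpha=(\alpha+2)r^{\alpha-1}$ and
\[
\int_0^1r^{c-1}\Bigl(\frac{1-r^\alpha}\alpha\Bigr)^jdr=\frac{j!}{c(c+\alpha)\cdots(c+j\alpha)} .
\]
These formulas give
\[
D(P_\alpha)=\frac{12\alpha^2+34\alpha+25}{4(\alpha+1)(\alpha+4)(3\alpha+4)}>\frac1{\alpha+4},\qquad
2\av{P_\alpha^2}=1+\frac{2\alpha+5}{(\alpha+2)(\alpha+4)}.
\]
By \eqref{Prep}, $d$ decreases with $b$. It equals $7/6$ at $b=0$. At $b=-\mu_1$, where $P=\Psi$, it equals $(\mu_1-1)/2<1.195$. Since $D(P_2)=47/240$, both bounds for $L$ follow.

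Let $b\ge0$. Then $\Theta\ge r^\alpha$, so $P\ge P_\alpha$, which gives the bound for $T$. As a function of $x=\sqrt b\,r$, the quantity $a$ solves $xa'=x^2+4-a^2$ with $a(0)=2$. The function $\sqrt{x^2+25/4}-1/2$ is a supersolution with the same initial value. Hence $m_0-2\le\sqrt{b+25/4}-1/2$, which is the third inequality. (This bound is due to Amos \cite{Amos}.)

Let $b=-\beta<0$. By \eqref{a} we have $a\le2-\beta r^2/6$, and so $m_0\le4-\beta/6$. With $t=r^2$ it also follows that $\Theta\ge t(1+\beta(1-t)/12)$. Thus $P/r\ge1+(1-t)/2+\beta(1-t)^2/48$. Squaring and integrating gives $T\ge\frac{11}8+\frac{13}{1440}\beta$.
\end{proof}

To estimate the terms containing $q_0$ and $q_2$ we use the following inequality of Chebyshev type. Let $H$ be either $-\Delta_2$ with the Neumann condition or $-\Delta_1$ with the Dirichlet condition. Let $\mu$ be its least eigenvalue and $e>0$ the corresponding eigenfunction. Denote by $\mathcal K$ the cone of smooth functions $v\ge0$ on $[0,1]$ such that $v/e$ is nondecreasing on $(0,1)$.

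\begin{lem}\label{cheb}
Let $c\ge0$.
\begin{itemize}
\item[(i)] If $v\in\mathcal K$, then $(H+c)^{-1}v\in\mathcal K$.
\item[(ii)] If $u,v\in\mathcal K$ and $u/e$ is bounded, then $(u,(H+c)^{-1}v)\le(u,v)/(\mu+c)$.
\item[(iii)] If $q$ is a smooth function in the domain of $H$, $q>0$ on $(0,1)$, and $Hq/q$ is increasing, then $q\in\mathcal K$.
\end{itemize}
\end{lem}

\begin{proof}
For $q$ in the domain of $H$, the function $p=re^2(q/e)'$ vanishes at $0$ and $1$, and $p'=re(\mu q-Hq)$. In case (iii), $p'$ can change sign only from plus to minus. Hence $p\ge0$.

Now let $q=(H+c)^{-1}v\ge0$. Then $p'/(re^2)=(\mu+c)q/e-v/e$. On a component of the set $\{p<0\}$ this function would be decreasing. That is impossible, because $p$ vanishes at both ends of the component. This proves (i). Finally,
\[
(u,v)-(\mu+c)(u,q)=-\int_0^1(u/e)\,p'\,dr=\int_0^1(u/e)'\,p\,dr\ge0 . \qedhere
\]
\end{proof}

\begin{lem}\label{resolvents}
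Let $\tau=0$ if $b\ge0$, and $\tau=\zeta/128$ if $b<0$. Then
\begin{equation}\label{Sbound}
S\ge T-L-\frac{m_0\bigl(2(1+\tau)L-T\bigr)}{b+\mu_0}-\frac{m_0(1+\tau)L}{b+\mu_2}.
\end{equation}
\end{lem}

\begin{proof}
Put $u=\Psi P$ and $v=P^2$. It suffices to prove that
\begin{equation}\label{two}
(u,q_2)\le\frac{(1+\tau)(u,v)}{b+\mu_2},\qquad(u,q_0)\le\frac{(u,v-\av v)+\tau(u,v)}{b+\mu_0}.
\end{equation}

\emph{Case $b\ge0$.} The following four ratios are nondecreasing.
\begin{itemize}
\item $P/P_2$, by comparison in \eqref{sigma}, since $a\ge2$.
\item $P'/P_2'$, by \eqref{Prep}, since $P_2'=\frac32(1-r^2)$ and $(1+a)\Theta/r^2$ is nondecreasing.
\item $\Psi/P$ and $\Psi'/P'$, since $\Psi$ is convex and $P$ is concave.
\end{itemize}
With $t=r^2$, direct calculation gives
\[
\frac{-\Delta_2(P_2^2)}{P_2^2}=\frac{72-32t}{(3-t)^2},\qquad
\frac{-\Delta_1(P_2P_2')}{P_2P_2'}=\frac4{1-t}+\frac{20}{3-t}.
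\]
Both functions increase on $(0,1)$.

For $H=-\Delta_2$, Lemma \ref{cheb}(iii) gives $P_2^2\in\mathcal K$. Hence $v\in\mathcal K$ and $u=(\Psi/P)v\in\mathcal K$. Part (ii) now yields the first inequality in \eqref{two}.

For $H=-\Delta_1$ we get in the same way $v'=2PP'\in\mathcal K$ and $u'=(\Psi/P+\Psi'/P')PP'\in\mathcal K$. By part (i), $\hat u=H^{-1}u'$ belongs to $\mathcal K$, and $\hat u/e$ is bounded. We have $(r\hat u)'=-r(u-\av u)$. Thus $(u,q)=(\hat u,q')$ for every radial $q$ with mean zero. Since $q_0'=(H+b)^{-1}v'$, part (ii) gives
\[
(u,q_0)=(\hat u,q_0')\le\frac{(\hat u,v')}{b+\mu_0}=\frac{(u,v-\av v)}{b+\mu_0}.
\]

\emph{Case $b<0$.} Now $\zeta<m_0<4$ and $\Theta\le r^{m_0-2}$, so $1\le P/r\le1+1/(m_0-2)$. By \eqref{Pid} and \eqref{tables},
\[
0\le1-\frac uv=\frac\zeta{m_0}\Bigl(1-\frac rP\Bigr)\le\frac\zeta{m_0(m_0-1)}\le\delta:=\frac\zeta8\le\frac12 .
\]
With $c=\sqrt{1-\delta}$ this implies the pointwise bound
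\[
\frac{(u-cv)^2}{4c}\le\frac{(1-c)^2}{4c}\,uv\le\frac{\delta^2}8\,uv\le\tau uv .
\]
For a symmetric operator $\mathcal R$ with $0\le\mathcal R\le\varrho$, polarization gives
\[
(u,\mathcal Rv)\le\frac{\varrho}{4c}\,(u+cv,u+cv)=\varrho\Bigl((u,v)+\frac{(u-cv,u-cv)}{4c}\Bigr).
\]
Apply this first to $(b-\Delta_2)^{-1}$. Then apply it to $(b-\Delta_0)^{-1}$ and the mean zero parts of $u$ and $v$. Removing the mean does not increase the norm of $u-cv$, so \eqref{two} follows.
\end{proof}

\begin{thm}\label{type}
For every $\zeta>0$ the numbers $\Gamma_0,\Gamma_1,\Gamma_2$ are positive, and \eqref{ourformula} holds with $c(\zeta)=2/(P,P)$. Put
\[
K_c=\frac{\Gamma_2}{\Gamma_0+\Gamma_1/\gamma}.
\]
If $K>K_c$, then $M''(0)>0$ and $\lambda(V)<0$ for small $V\neq0$. If $0<K<K_c$, then $M''(0)<0$ and $\lambda(V)>0$ for small $V\ne0$.
\end{thm}

\begin{proof}
By Theorem \ref{waves} and Lemma \ref{cubic}, it remains to show that $S>0$. The right-hand side of \eqref{Sbound} increases with $T$ and decreases with $L$, so we may insert the bounds of Lemma \ref{bounds}. Both numerators are then positive, and we may also decrease the denominators.

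Let $b\ge0$, and write $m=m_0\ge4$. Using $b\ge m^2-3m-4$, $\mu_0>14$ and $\mu_2>9$, we get
\[
7(m+2)S\ge6+\frac7m-\frac{9m-77}{m^2-3m+10}-\frac{29m-35}{m^2-3m+5}.
\]
Put $x=m-4\ge0$ and $p=x^2+5x+9\ge m$. The right-hand side equals
\[
\frac7m+\frac{6x^4+22x^3+58x^2+3x-9}{p(p+5)}\ge\frac7m-\frac9{14p}>0 .
\]

Let $b=-\beta$ with $0<\beta<3.39$. The terms of \eqref{Sbound} containing $\tau$ contribute a loss of at most
\[
\frac\zeta{128}\cdot4\cdot0.837\Bigl(\frac2{11.29}+\frac1{5.93}\Bigr)<\frac\zeta{100}.
\]
Since $\zeta=m_0-\beta\le4-7\beta/6$, we obtain
\[
S\ge0.538+0.009\beta-\Bigl(4-\frac\beta6\Bigr)\Bigl(\frac{0.299-0.009\beta}{14.68-\beta}+\frac{0.837}{9.32-\beta}\Bigr)-\frac{4-7\beta/6}{100}.
\]
This is an affine function minus positive multiples of $1/(14.68-\beta)$ and $1/(9.32-\beta)$. It is therefore concave on $[0,3.39]$. At $\beta=0$ it exceeds $0.538-0.441-0.04>0$. At $\beta=3.39$ it exceeds $0.5685-0.5666-0.0005>0$. Hence $S>0$.
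\end{proof}

\begin{rem}
At $\zeta=4$ we have $m_0=4$, $\Psi=r$, $P=(3r-r^3)/2$, and
\[
q_0=\tfrac{11}{64}r^2-\tfrac9{64}r^4+\tfrac1{24}r^6-\tfrac1{256}r^8-\tfrac{187}{3840},\qquad
q_2=\tfrac{241}{960}r^2-\tfrac3{16}r^4+\tfrac3{64}r^6-\tfrac1{240}r^8 .
\]
This gives $\Gamma_0=\frac{2543}{161280}$, $\Gamma_1=\frac{17}{60}$ and $\Gamma_2=\frac{13}{480}$. For $\zeta$ slightly larger than $4$ and $0<K<K_c$, all the hypotheses of \cite{RB} hold, including radial stability. Nevertheless the bifurcation is subcritical. The source of this effect is visible in \eqref{M2}: the term $-K\rho_0$ disappears as $K\to0$, and the remaining term is negative.
\end{rem}

\section{Nonlinear stability analysis without symmetry assumptions}

The phase space $\mathcal X$ consists of the pairs $(U,M)$ near $(0,M_0)$ in $X_1\times\mathbb R$ such that $F(U,M)\in X_{1/2}$. Its metric is
\[
\|U-\tilde U\|_1+\|F(U,M)-F(\tilde U,\tilde M)\|_{1/2}+|M-\tilde M| .
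\]
A neighborhood of $(0,M_0)$ in $X_{3/2}\times\mathbb R$ is continuously embedded in $\mathcal X$. Thus we allow any small perturbation of the density in $H^3$ that satisfies the Neumann condition, and any small perturbation of the shape with $\rho\in H^6$. A solution of \eqref{abstract} on $[0,t_0]$ is understood to belong to $H^1(0,t_0;X_1)\cap H^2(0,t_0;X_0)$. It is then continuous with values in $\mathcal X$.

We begin with a linear estimate. For $W\in\Pi X_{1/2}$ and a large constant $C_0$, put
\[
\mathcal Q(W)=\|(-\A_0)^{1/2}W\|_0^2+C_0\int_0^\infty\|e^{t\A}W\|_0^2\,dt .
\]
By Theorem \ref{spectrum}, $\mathcal Q(W)$ is equivalent to $\|W\|_{1/2}^2$. Suppose that $\dot W=\A W+h$. Since $\A-\A_0$ has relative bound zero, the derivative of the first term of $\mathcal Q$ is at most $-c\|W\|_1^2+C\|W\|_0^2+C\|h\|_0^2$. The derivative of the integral is at most $-\|W\|_0^2+C\|W\|_0\|h\|_0$. Therefore $\frac d{dt}\mathcal Q\le-c\|W\|_1^2+C\|h\|_0^2$.

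Consequently, suppose that $Y=\eta\cdot\e+W$ with $W=\Pi Y$ solves $\dot Y=(\A+\mathcal R(t))Y$, where $\|\mathcal R(t)\|_{\mathcal L(X_1,X_0)}\le C\ve$ and $\ve$ is small. Then
\begin{equation}\label{linear}
|\dot\eta|\le C\ve(|\eta|+\|W\|_1),\qquad\frac d{dt}\mathcal Q(W)\le-c\|W\|_1^2+C\ve^2|\eta|^2 .
\end{equation}
These estimates apply to $Y=\dot U$, where $U$ is a solution with $\|U\|_1+|M-M_0|\le C\ve$. They also apply to the difference of two such solutions with the same mass. The constants do not depend on $\ve$ or $M$.

\begin{lem}\label{local}
Every datum $(U_0,M)$ sufficiently close to $(0,M_0)$ in $\mathcal X$ generates a unique solution on $[0,1]$.
\end{lem}

\begin{proof}
Let $\delta$ be the distance from the datum to $(0,M_0)$. Take $U$ in the ball of radius $C_1\delta$ of $H^1(0,1;X_1)\cap H^2(0,1;X_0)$, with $U(0)=U_0$. Solve
\[
\dot Y=\A Y+(\partial_UF(U,M)-\A)\dot U,\qquad Y(0)=F(U_0,M).
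\]
A generator of an analytic semigroup in a Hilbert space has maximal $L^2$ regularity \cite{dS}. This means that the norm of $Y$ in $L^2(0,1;X_1)\cap H^1(0,1;X_0)$ is bounded by a constant times the sum of $\|Y(0)\|_{1/2}$ and the $L^2(0,1;X_0)$ norm of the forcing.

On our ball the forcing is $O(\delta^2)$, and its Lipschitz constant is $O(\delta)$. Hence $U\mapsto U_0+\int_0^tY$ is a contraction of the ball when $C_1$ is large and $\delta$ is small. At the fixed point, $\dot U-F(U,M)$ is constant in time and vanishes at $t=0$. Uniqueness follows from \eqref{linear}.
\end{proof}

For $(U,M)\in\mathcal X$ write $U=\xi\cdot\e+\Pi U$ and $F(U,M)=\eta\cdot\e+W$, where $W=\Pi F(U,M)$. Define
\[
\mathcal E=\mathcal G(|\xi|,M)+\mathcal Q(W),\qquad\mathcal G(s,M)=-\int_0^sg(s'^2,M)\,s'\,ds' .
\]
Compare $F(U,M)$ with \eqref{LS}. The operator $\A$ is invertible on the range of $\Pi$, and $(I-\Pi)\A=0$. Hence, whenever $\|U\|_1+|M-M_0|\le C\ve$,
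\begin{equation}\label{slaving}
\|U-\mathcal U(\xi,M)\|_1\le C\|W\|_0,\qquad|\eta-g(|\xi|^2,M)\xi|\le C\ve\|W\|_0 .
\end{equation}
It follows that the set
\[
\mathcal N_\ve=\{(U,M)\in\mathcal X:\ |\xi|<\ve,\ \mathcal Q(W)<\ve^2,\ |M-M_0|<\ve\}
\]
lies between two balls in $\mathcal X$ centered at $(0,M_0)$ with radii comparable to $\ve$.

\begin{prop}\label{lyap}
Let $\ve$ be small. As long as a solution stays in $\mathcal N_\ve$,
\begin{equation}\label{decay}
\dot{\mathcal E}\le-c\|\dot U\|_1^2 .
\end{equation}
A solution that never leaves $\mathcal N_\ve$ is global and converges in $\mathcal X$ to a zero $U_\infty$ of $F$. Let $s_*$ be the limit of $|\xi|$. If $\partial_s^2\mathcal G(s_*,M)\ne0$, then $\|U(t)-U_\infty\|_1$ decays exponentially.
\end{prop}

\begin{proof}
We have $\dot\xi=\eta$, so \eqref{slaving} gives
\[
\dot{\mathcal G}=-g\,\xi\cdot\eta\le-|\eta|^2+C\ve|\eta|\,\|W\|_0 .
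\]
Adding the second inequality of \eqref{linear} for $Y=\dot U$, we obtain \eqref{decay}.

A solution that stays in $\mathcal N_\ve$ is global by Lemma \ref{local}. By \eqref{decay}, $\dot U\in L^2(0,\infty;X_1)$, and hence $\ddot U\in L^2(0,\infty;X_0)$. Therefore $\dot U\to0$ in $X_{1/2}$, and \eqref{slaving} gives $\partial_s\mathcal G(|\xi|,M)\to0$.

If $\mathcal G(\cdot,M)\not\equiv0$, it has finitely many critical points in $[0,\ve]$ by analyticity. So $|\xi|$ converges to one of them, $s_*$, and $\mathcal E$ decreases to $\mathcal E_*=\mathcal G(s_*,M)$. Let $1/\theta\ge2$ be the order of vanishing of $\mathcal G-\mathcal E_*$ at $s_*$. Then $|\mathcal G-\mathcal E_*|^{1-\theta}\le C|\partial_s\mathcal G|$ near $s_*$. If $\mathcal G\equiv0$, this inequality holds trivially with $\theta=1/2$ and $\mathcal E_*=0$.

In either case \eqref{slaving} gives $(\mathcal E-\mathcal E_*)^{1-\theta}\le C\|\dot U\|_1$ for large $t$, with $C$ now depending on $M$. By \eqref{decay}, as long as $\mathcal E>\mathcal E_*$,
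\[
-\frac d{dt}(\mathcal E-\mathcal E_*)^\theta\ge c\|\dot U\|_1 .
\]
Once $\mathcal E=\mathcal E_*$, the solution is constant. Thus $U$ converges in $X_1$, and $\|U(t)-U_\infty\|_1\le C(\mathcal E-\mathcal E_*)^\theta$. If $\theta=1/2$, then $\dot{\mathcal E}\le-c(\mathcal E-\mathcal E_*)$, which gives the exponential rate.
\end{proof}

We call a traveling wave \emph{orbitally asymptotically stable} if every solution that starts sufficiently close to it in $\mathcal X$ stays close to the set of its rotations and converges to a traveling wave. The speed of the limit is then fixed by the mass of the solution.

\begin{thm}\label{main}
Let $\zeta,\gamma>0$, assume \eqref{standing}, and let $K_c>0$ be as in Theorem \ref{type}. For every sufficiently small $\ve>0$ there is $\delta>0$ such that the following holds for $|M-M_0|<\delta$.

\smallskip\noindent{\rm(a)} Let $K>K_c$. Every solution starting in $\mathcal N_\delta$ is global, stays in $\mathcal N_\ve$, and converges in $\mathcal X$.
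\begin{itemize}
\item If $M\le M_0$, the limit is the stationary disk of mass $M$.
\item If $M>M_0$, there is exactly one small $V>0$ with $M(V)=M$. The waves of speed $V$ are orbitally asymptotically stable. The solution converges to one of them unless its datum belongs to an exceptional set $\Sigma_M$, in which case it converges to the disk. Any two points of $\Sigma_M$ satisfy
\begin{equation}\label{graph}
|\xi-\tilde\xi|\le C\|\Pi(U-\tilde U)\|_{1/2}.
\end{equation}
Thus $\Sigma_M$ lies on a Lipschitz graph of codimension two.
\end{itemize}
For $M\ne M_0$ the convergence in $X_1$ is exponential. Moreover, $Z(t)-\mathbf Vt$ has a finite limit, where $\mathbf V$ is the velocity of the limit state.

\smallskip\noindent{\rm(b)} Let $0<K<K_c$. Small traveling waves exist only for $M<M_0$. Arbitrarily close to each of them there are data whose solutions leave $\mathcal N_\ve$, and data whose solutions converge to the disk. The disk is asymptotically stable for $M<M_0$. For $M\ge M_0$ there are data arbitrarily close to the disk whose solutions leave $\mathcal N_\ve$.

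\smallskip\noindent{\rm(c)} Let $K=K_c$. Then the conclusions of {\rm(a)} hold if $M(V)>M_0$ for small $V\neq0$, and those of {\rm(b)} hold if $M(V)<M_0$ for small $V\ne0$.
\end{thm}

\begin{proof}
By \eqref{factor}, $\partial_s\mathcal G=s\,\omega\,(\mathcal M(s^2)-M)$ with $\omega>0$. We use only the sign of $\mathcal M'$ on $(0,\ve^2]$. By Theorem \ref{type} this sign is positive in case (a) and negative in case (b). In case (c) it is determined by analyticity. So (c) needs no separate proof.

(a) The function $\mathcal G(\cdot,M_0)$ increases from zero on $[0,\ve]$. Hence, for small $\delta$, every datum in $\mathcal N_\delta$ satisfies
\[
\mathcal E<\mathcal G(\ve,M),\qquad\mathcal E-\min_{[0,\ve]}\mathcal G(\cdot,M)<\ve^2 .
\]
Since $\mathcal E$ does not increase, the solution can reach neither $|\xi|=\ve$ nor $\mathcal Q=\ve^2$. Thus Proposition \ref{lyap} applies.

For $M\le M_0$ the only critical point of $\mathcal G$ in $[0,\ve]$ is $0$. For $M>M_0$ the critical points are a local maximum at $0$ and a minimum at the root $s_*$ of $\mathcal M(s_*^2)=M$. When $M\ne M_0$ all critical points are nondegenerate, so the convergence is exponential. Then $\dot Z-\mathbf V$ also decays exponentially, and $Z(t)-\mathbf Vt$ converges.

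For data close to a wave, $\mathcal E$ is close to $\min\mathcal G<0$. Hence $|\xi|-s_*$ and $\mathcal Q$ remain small for all time. By \eqref{slaving} the solution stays close to the rotations of the wave. It cannot converge to the disk, where $\mathcal E=0$. This proves orbital asymptotic stability.

It remains to prove \eqref{graph}. Let $M>M_0$, and suppose that $U$ converges to the disk. Then $\mathcal E\ge0$, while $\mathcal G\le0$ for large $t$. Thus $\mathcal E\le\mathcal Q\le C\|\dot U\|_1^2$ for large $t$. By \eqref{decay}, $\mathcal E=O(e^{-2c_1t})$ with $c_1>0$ independent of $\ve$ and $M$. Also $\int_t^{t+1}\|\dot U\|_1\le C\mathcal E(t)^{1/2}$, so $\|U(t)-U_\infty\|_1=O(e^{-c_1t})$.

Now take two such solutions with the same mass. Apply \eqref{linear} to their difference $Y=\eta\cdot\e+W$, and put $\mathcal D=|\eta|^2-\mathcal Q(W)$. For small $\ve$ we get
\[
\dot{\mathcal D}\ge-C_2\ve|\eta|^2+\tfrac c2\|W\|_1^2\ge-C_2\ve\,\mathcal D .
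\]
If $\mathcal D(0)>0$, then $|\eta(t)|^2\ge\mathcal D(0)e^{-C_2\ve t}$. When $C_2\ve<2c_1$ this contradicts the decay just established. Hence $\mathcal D(0)\le0$, which gives \eqref{graph}.

(b) Let $M<M_0$. Then $\mathcal G$ increases on $[0,s_*]$ and decreases on $[s_*,\ve]$, where $\mathcal M(s_*^2)=M$. For small $\delta$ we have $\mathcal G(s_*,M)<\ve^2$. The disk corresponds to a strict local minimum of $\mathcal G$, and its asymptotic stability follows as in (a).

Take the datum $\mathcal U(\xi,M)$ with $|\xi|\ne s_*$. By \eqref{LS} it belongs to $\mathcal X$, and it tends to a wave in $\mathcal X$ as $|\xi|\to s_*$. For this datum $\mathcal E=\mathcal G(|\xi|,M)<\mathcal G(s_*,M)$. Hence $|\xi(t)|$ can neither reach $s_*$ nor converge to it while the solution stays in $\mathcal N_\ve$.

If $|\xi|<s_*$ initially, then $\mathcal Q\le\mathcal E<\ve^2$. The solution therefore stays in $\mathcal N_\ve$ and converges to the disk. If $|\xi|>s_*$ initially, there is no zero of $F$ to which it could converge. By Proposition \ref{lyap} it leaves $\mathcal N_\ve$. For $M\ge M_0$ the last argument applies with $s_*=0$.
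\end{proof}

Theorem \ref{main} shows that both modes of motility initiation occur in the model with linear myosin diffusion. For $K>K_c$ the speed grows continuously from zero, like $(M-M_0)^{1/2}$. For $K<K_c$ an arbitrarily small perturbation of the critical disk can produce a change of fixed size. Our results are local. They do not identify the state that the cell reaches in the latter case, and they do not decide the sign of $M(V)-M_0$ at the single value $K=K_c$.

\begin{thebibliography}{99}
\bibitem{AMM} T.~Alazard, M.~Magliocca, N.~Meunier, Traveling wave solution for a coupled incompressible Darcy's free boundary problem with surface tension, arXiv:2205.04365.
\bibitem{Amos} D.~E.~Amos, Computation of modified Bessel functions and their ratios, Math. Comp. 28 (1974), 239--251.
\bibitem{BKL} L.~Berlyand, O.~Krupchytskyi, T.~Laux, Change of bifurcation type in 2D free boundary model of a moving cell with nonlinear diffusion, arXiv:2506.03138.
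\bibitem{BST} L.~Berlyand, C.~A.~Safsten, L.~Truskinovsky, Nonlinear stability in a free boundary model of active locomotion, arXiv:2410.21196.
\bibitem{CR} M.~G.~Crandall, P.~H.~Rabinowitz, Bifurcation, perturbation of simple eigenvalues, and linearized stability, Arch. Rational Mech. Anal. 52 (1973), 161--180.
\bibitem{dS} L.~de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.
\bibitem{GV} B.~Gustafsson, A.~Vasil'ev, Conformal and Potential Analysis in Hele-Shaw Cells, Birkh\"auser, 2006.
\bibitem{RPT} P.~Recho, T.~Putelat, L.~Truskinovsky, Contraction-driven cell motility, Phys. Rev. Lett. 111 (2013), 108102.
\bibitem{RB} V.~Rybalko, L.~Berlyand, Emergence of traveling waves and their stability in a free boundary model of cell motility, Trans. Amer. Math. Soc. 376 (2023), 1799--1844. We refer to the version arXiv:2104.00491.
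\bibitem{SRB} C.~A.~Safsten, V.~Rybalko, L.~Berlyand, Asymptotic stability of contraction-driven cell motion, Phys. Rev. E 105 (2022), 024403; preprint version arXiv:2103.15988.
\bibitem{Simon} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.
\bibitem{Watson} G.~N.~Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
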